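\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notconv}[thm]{Notation and conventions}
\newtheorem{block}[thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\bf\large The boundary of the Milnor fiber and the realization problem
for line arrangements}
\end{center}
\begin{center}
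Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a line combinatorics, realizable or not, in which every line meets
most other lines in double points, and let $Y_M$ be the associated plumbed
$3$-manifold. We prove that any reduced germ $g\in\C\{x,y,z\}$ whose Milnor
fiber has boundary $Y_M$ is a product of smooth factors whose tangent planes
realize $M$. It follows that the problem of characterizing Milnor fiber
boundaries contains the realization problem for arbitrary line arrangements,
and has no solution by local conditions on a plumbing graph.
\end{abstract}

\section{Introduction}

The Milnor fiber of a reduced germ $g:(\C^3,0)\to(\C,0)$ has a plumbed
boundary, whether or not the singularity is isolated \cite{MP,NS}. Its plumbing
graph has been worked out for Hirzebruch singularities \cite{MPW}, for cones
over plane curves and other families \cite{NS}, and for germs
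$f_1(x,y)+zf_2(x,y)$ \cite{Sig}. Two questions lie behind these calculations,
see the problems in \cite[24.4]{NS}. Which plumbed manifolds occur, and what
does the manifold remember of the germ? For normal surface singularities, the
first is answered by Grauert's criterion of negative definiteness \cite{Gra},
and the model answer to the second is Mumford's theorem \cite{Mum}.

Less is known for Milnor fiber boundaries. Michel and Pichon \cite{MP}
distinguish the boundary from the link of the normalization, apart from lens
spaces. For lens spaces there are obstructions from contact topology, see
\cite{GS}. The result closest to ours is due to Sigur\dh sson and Viu-Sos
\cite{SV}. Confirming a conjecture of N\'emethi and Szil\'ard, they show that
\emph{among line arrangements} the boundary determines the combinatorics, as
Jiang and Yau \cite{JY} had shown for the complement. As they point out, this
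says nothing about realizability.

We compare an arrangement with \emph{all} germs. Any abstract line
combinatorics $M$ defines a plumbed manifold $Y_M$. We prove that if $M$ has
enough double points, then a germ with boundary $Y_M$ must be an equisingular
perturbation of an arrangement realizing $M$ (Theorem~\ref{thm:main}). The
hypothesis is met by every $M$ after adding lines in general position.
Therefore the first question above contains the full realization problem, which
is universal by Mn\"ev's theorem \cite{Mn,Laf}. In particular, there are two
manifolds built from the same pieces with the same gluing maps, only one of
which is a Milnor fiber boundary. We do not treat arrangements with few double
points.

The boundary consists of a part coming from the normalization and a part lying
near the singular locus. The difficulty is that the manifold alone does not show
this decomposition, which for an unknown germ may cut through the Seifert
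pieces. We locate it by means of the winding numbers of the factors of $g$.

In Section~\ref{s:milnor} we recall this decomposition, and in
Section~\ref{s:plumbed} we compare it with the JSJ decomposition.

In Section~\ref{s:mult} we study the winding numbers, and show by Hodge theory
that they detect all monodromy invariant combinations of Seifert fibers. These
three sections apply to arbitrary germs.

In Section~\ref{s:constr} we construct $Y_M$ and state the main theorem.
Section~\ref{s:ex} gives examples, and Section~\ref{s:proofs} contains the
proof.

\begin{notconv}
Germs are reduced. Homology has rational coefficients unless stated otherwise.
The intersection number of two classes on a torus is written
$\gamma\cdot\gamma'$. If $\varphi$ is a nowhere vanishing function, then
$[\varphi](\gamma)$ is its winding number along $\gamma$. The standard basis of
$\Q^r$ is $e_1,\dots,e_r$, and we set $\one_P=\sum_{j\in P}e_j$ and
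$\one=\sum_je_j$. Constants implied by $O(\cdot)$ are absolute.
\end{notconv}

\section{The Milnor fiber}\label{s:milnor}

\begin{block}
Let $g=g_1\cdots g_r$ be a germ with one dimensional singular locus and
irreducible factors $g_i$. Set $X_i=\{g_i=0\}$. On a Milnor sphere $S^5$, let
$K=\{g=0\}$ and $N=\{|g|\le\delta\}$. The boundary of the Milnor fiber $F$ is
$Y=\{g=\delta\}$. It is the fiber of $g:\partial N\to S^1$, whose monodromy we
denote by $T$. By \cite{Sie,MP,NS}, there is a decomposition along tori
\[
  Y=\bigcup_{i=1}^r W_i\ \cup\ \bigcup_\Sigma Z_\Sigma ,
\]
where $\Sigma$ runs over the branches of the singular locus. The \emph{trunk}
$W_i$ is, as an oriented manifold, the link of the normalization of $X_i$ minus
a neighbourhood of the preimage of the singular locus. The \emph{zone}
$Z_\Sigma$ is the part of $Y$ near $\Sigma$. The monodromy $T$ is the identity
on the trunks and preserves each zone.
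\end{block}

\begin{block}
Take the minimal good resolution of the normalization of $X_i$ together with the
preimage of the singular locus. Each vertex $v$ of positive genus or of valency
at least three, arrows included, gives a Seifert piece of $W_i$. We call it a
\emph{node}. Its fiber $h_v$ is oriented as a meridian of the exceptional curve.
If there is no such vertex, then $W_i$ is a solid or a thickened torus, and we
call it \emph{nodeless}.
\end{block}

\begin{block}
Let $\sigma$ be a parameter on the normalization of $\Sigma$, extended to a
neighbourhood of the link of $\Sigma$. It fibers $Z_\Sigma$ over the circle,
with fiber the transversal Milnor fiber $F'$. The monodromy $A$ of this
fibration commutes with $T$, and both are quasi-finite \cite{MP,NS}. If $F'$ is
an annulus, we call $Z_\Sigma$ an \emph{$A_1$-zone}.

Otherwise, cut $F'$ along the union of the canonical reduction systems of $A$
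and $T$. This cuts $Z_\Sigma$ into Seifert pieces $w$ with hyperbolic base, the
\emph{zone pieces}. (A curve reversed by $A$ contributes, in addition, a
neighbourhood of a Klein bottle. These play no role below.) The fiber $h_w$ is
oriented so that $[\sigma](h_w)>0$. We also have $[\sigma](h_v)>0$ on any torus
where a node $v$ meets $Z_\Sigma$. The map $T$ permutes the zone pieces, and
acts periodically on the base of any piece that it preserves.

The same curves cut the mapping torus of $T|_{F'}$ into Seifert pieces. This
mapping torus is the exterior of the transversal link in $S^3$.
\end{block}

\begin{lemma}\label{lem:forest}
The quotient by $T$ of the dual graph of the zone pieces is a forest. Here, an
edge reversed by a power of $T$ is folded in the quotient.
\end{lemma}
\begin{proof}
Let $G$ be the dual graph of the curves on $F'$. Then $G/T$ is a tree, since
tori in $S^3$ separate. The quotient in question is, for each zone, the quotient
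of this tree by $A$.
\end{proof}

\section{Plumbed 3-manifolds}\label{s:plumbed}

The nodes, nodeless trunks, zone pieces and $A_1$-zones will all be called
\emph{pieces}. Some of the tori between them may be compressible. Assume that
$Y$ is irreducible, is not Seifert fibered and is not covered by a torus bundle.
By Waldhausen's reduction \cite{Wal}, see also \cite[\S4]{Neu}, at least one of
the tori is then incompressible. Cut $Y$ along all the incompressible ones, and
call the components \emph{blocks}.

\begin{lemma}\label{lem:blocks}
Each block consists of a single piece, its \emph{core}, and some solid tori,
each containing a nodeless trunk. The fibration of the core extends to the
block. Up to isotopy, every JSJ piece of $Y$ is a union of blocks.
\end{lemma}
\begin{proof}
Let $P$ be a piece meeting the boundary of the block. Its fiber lies on an
incompressible torus, and so has infinite order in $\pi_1(Y)$. Hence no boundary
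torus of $P$ lies in a ball. A compressible one therefore bounds a solid torus
on the side opposite to $P$, whose meridian is not the fiber. This solid torus
contains a piece with compressible boundary, which can only be a nodeless trunk.
Thus the blocks are Seifert fibered with incompressible boundary, and the last
statement is the minimality of the JSJ decomposition.
\end{proof}

\section{Multiplicities associated with the factors of $g$}\label{s:mult}

\begin{definition}
The \emph{multiplicity vector} of $\gamma\in H_1(Y)$ is
\[
  u(\gamma)=(u_1(\gamma),\dots,u_r(\gamma)),\qquad u_j(\gamma)=[g_j](\gamma).
\]
Its entries sum to zero, because $g$ is constant on $Y$. On fibers, these are
multiplicities in the sense of \cite{EN,NS,Sig}. Define
\[
  C_i=\Bigl\{y\in\Z^r \Bigm| \sum\nolimits_j y_j=0,\ y_j\ge1\text{ for }j\ne i\Bigr\},
\]
and for $y\in C_i$ set $\|y\|=-y_i=\sum_{j\ne i}y_j$.
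\end{definition}

\begin{block}\label{bl:cones}
Let $h\subset W_i$ be a meridian of an exceptional curve in any resolution of
$X_i$. For $j\ne i$, the number $u_j(h)$ is the order of $g_j$ along that curve.
Thus
\[
  u(h)\in C_i,\qquad u_j(h)\ge\mult g_j\quad(j\ne i).
\]
Any $r-1$ vectors taken from distinct sets $C_i$ are linearly independent, since
they have a strictly diagonally dominant minor. If $r\ge3$, then the $2r$ sets
$\pm C_i$ are pairwise disjoint.
\end{block}

\begin{lemma}\label{lem:A1}
Let an $A_1$-zone lie between nodes $v\subset W_i$ and $v'\subset W_{i'}$. If
$i=i'$, then $u$ is not injective on its first homology. If $i\ne i'$, then
$\|u(h_{v'})\|<|h_v\cdot h_{v'}|$.
\end{lemma}
\begin{proof}
If $i=i'$, then $u$ vanishes on the core of the annulus $F'$. Otherwise
$\sigma,g_i,g_{i'}$ are coordinates along $\Sigma$, and $[\sigma],[g_{i'}]$ is a
basis of the integral first cohomology of the zone. In this basis, $h_v=(a,c)$
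and $h_{v'}=(a',-\|u(h_{v'})\|)$ with $a,a',c\ge1$. The determinant has absolute
value $a\|u(h_{v'})\|+a'c$.
\end{proof}

\begin{lemma}\label{lem:attach}
Assume that a zone piece $w$ shares a torus with $W_i$, and that $T$ acts
trivially on the base of $w$. Let $\mu$ be a component of $\partial F'$ on this
torus, and set $\eta=\mu/|\mu\cdot h_w|$. Then
\[
  u_j(\eta)\ge0\quad(j\ne i),\qquad \sum_{j\ne i}u_j(\eta)\le1 .
\]
\end{lemma}
\begin{proof}
The circle $\mu$ belongs to a branch of the transversal curve of $X_i$. For
$j\ne i$, the number $u_j(\mu)\ge0$ is the intersection multiplicity of this
branch with $X_j$. In the transversal link exterior, the Seifert fiber next to
this branch has class $k\nu+b\mu$, where $\nu$ is the meridian and $b\ge1$. It
has nonnegative linking numbers with all branches, and their sum is $k$. Hence
$k\ge b\sum_{j\ne i}u_j(\mu)$.

This fiber meets $\mu$ in an orbit of $T$ with $k$ points. Since $T$ is trivial
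on the base of $w$, the orbit lies in one fiber of $w$. Thus
$|\mu\cdot h_w|\ge k$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $B$ be a connected $T$-invariant union of zone pieces, and let
$I\ne\emptyset$ be a set of indices. Assume that all but at most $t$ of its
boundary tori are shared with trunks $W_i$, $i\in I$. Then $u$ has rank at most
$t+|I|$ on $H_1(B)$.
\end{lemma}
\begin{proof}
The mapping torus of $T|_B$ fibers by $\sigma$ over the circle, with fiber a
union of pieces of the transversal link exterior. Fill in the solid tori around
the branches corresponding to the shared tori. We get a connected $4$-manifold
$\hat B$, fibered over the circle with fiber $B'\subset S^3$. By Alexander
duality, $H^1(B')$ has a basis indexed by the boundary tori of $B'$, which the
monodromy permutes up to sign in at most $t$ orbits. So $b_1(\hat B)\le t+1$.
The functions $g_j$, $j\notin I$, do not vanish on $\hat B$. Their classes
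therefore span a space of dimension at most $t+1$. The remaining classes add at
most $|I|-1$, because $\sum_ju_j=0$.
\end{proof}

\begin{lemma}\label{lem:moved}
Let $B$ be a connected union of zone pieces. Assume that it has $t$ boundary
tori which are not preserved by $T$, lie in distinct orbits, and lead to zone
pieces outside all translates of $B$. Then $\mult g\ge2t-2$.
\end{lemma}
\begin{proof}
Choose a connected component of the part of the transversal link exterior
corresponding to $B$. It has $t$ boundary tori corresponding to the given ones,
and $F'$ meets each of them in at least two circles. An algebraic link is an
iterated cable with respect to a generic line \cite{EN}. So all but at most one
of these tori bound, on the outer side, disjoint solid tori which miss the link
of a generic line and in which the link is a closed braid. The braid is nonempty, since the solid
torus contains a part of $F'$ with negative Euler characteristic.

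The number of strands is the winding number of $g$ along a meridian, and so is
divisible by the number of circles. Hence each solid torus contains branches of
total multiplicity at least two. Finally, the multiplicity of the transversal
curve is at most $\mult g$.
\end{proof}

\begin{prop}\label{prop:hodge}
The monodromy $T$ is the identity on the generalized eigenspace $H^1(Y)_1$.
\end{prop}
\begin{proof}
Let $\Psi$ be the mixed Hodge module of unipotent nearby cycles of $\Q[3]$ along
$g$, and set $\mathcal N=\log T$. We use the following facts from
\cite{Sai88,Sai90}.
\begin{itemize}
\item The weight filtration of $\Psi$ is the monodromy filtration centered at
$2$.
\item $\Psi$ is self-dual, and the duality polarizes the primitive parts of the
graded pieces.
\item The kernel of $\mathcal N$ is the shifted constant sheaf of $\{g=0\}$. Its
part of weight $2$ is the intersection complex.
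\end{itemize}
Let $S_k$ be the summand of $\Gr_k\Psi$ supported at the origin. We have
$\mathcal N^3=0$, and $\mathcal N^2=0$ away from the origin. So the weights lie
between $0$ and $4$, with $\Gr_0\Psi=S_0$ and $\Gr_4\Psi=S_4$. The primitive
part of $\Gr_2\Psi$ is the intersection complex, which has no summand supported
at the origin. Hence $S_2=\mathcal NS_4$, and the duality restricts to a
polarization of $S_2$, up to sign.

Consider the exact sequence of mixed Hodge structures
\[
  H^1(F)_1\to H^1(Y)_1\to H^2_c(F)_1\to H^2(F)_1 .
\]
Let $\mathcal A$ be the largest submodule of $\Psi$ supported at the origin. The
last arrow is the map $\mathcal A\to\mathcal A^\vee(-2)$ induced by duality. We
have $\Gr_k\mathcal A\subset S_k$, with equality for $k=0,1$. So this map is
injective on $\Gr_4$ and $\Gr_3$. It is injective on $\Gr_2$ as well, since a
polarization is nondegenerate on any Hodge substructure. Its kernel thus has
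weights at most $1$.

It follows that $H^1(Y)_1$ is the sum of its part of weight $\le1$ and the image
of $H^1(F)_1$. The operator $\mathcal N$ kills the former, as it lowers weights
by two and there are no negative weights. By the local Lefschetz theorem
\cite{HL}, $H^1(F)$ embeds equivariantly in the cohomology of the Milnor fiber
of a generic plane section. A reduced plane curve has no Jordan block of size
two with eigenvalue $1$, so $\mathcal N$ kills $H^1(F)_1$ too.
\end{proof}

\begin{cor}\label{cor:detect}
Let $\Phi\subset H_1(Y)$ be a $T$-invariant subspace spanned by fibers of nodes
and zone pieces. Every $T$-invariant linear function on $\Phi$ is a linear
combination of $u_1,\dots,u_r$.
\end{cor}
\begin{proof}
Such a function extends to a class in $H^1(Y)_1$, which is invariant by
Proposition~\ref{prop:hodge}. By the Wang sequence, this class comes from
\[
  H^1(\partial N)=H^1(S^5\setminus K)\oplus H^1(N).
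\]
The first summand is spanned by the $[g_j]$. The second vanishes on $\Phi$.
Indeed, $N$ retracts onto $K$. The fiber of a node is torsion in the link of the
normalization, and a zone retracts into the link of $\Sigma$, a multiple of
which is the image of a torsion class there.
\end{proof}

\section{Construction}\label{s:constr}

\begin{definition}
A \emph{line combinatorics} $M$ is a set $\LL$ of $n$ \emph{lines}, together
with a family of subsets $p\subset\LL$ of size $m_p\ge2$, the \emph{points},
such that any two lines belong to exactly one point. A point is \emph{double} if
$m_p=2$. We say that $M$ is \emph{realizable} if it is the incidence structure
of $n$ planes through the origin in $\C^3$. It is \emph{$\epsilon$-dense} if
every line has at least $(1-\epsilon)n$ double points. This forces
$n\ge1/\epsilon$.
\end{definition}

\begin{definition}
Assume that every line has at least three points. For a line $L$, let $V_L$ be
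the exterior in $S^3$ of a set of Hopf fibers, one for each point $p$ on $L$.
Let $h_L$ be the Hopf fiber, and $\mu_{L,p}$ the meridian belonging to $p$. For
a point $p$ with $m=m_p$, set
\[
  V_p=\bigl\{(x,y,z)\in\C^3 \bigm| |z|=1,\ |(x,y)|\le1,\ z^{n-m}(x^m+y^m)=\delta\bigr\},
\]
where $0<\delta\ll1$. It has a boundary torus near each branch of $x^m+y^m=0$,
and we index these by the lines of $p$. On such a torus, let $\mu$ be the curve
on which the coordinate along the branch turns once while $z$ is constant. Let
$h$ be the curve on which both turn once.

The manifold $Y_M$ is obtained by gluing $V_L$ to $V_p$ whenever $L\in p$,
identifying $\mu_{L,p}$ with $\mu$ and $h_L$ with $h$. It is oriented by the
orientation of the $V_L\subset S^3$.
\end{definition}

For an actual arrangement, the $V_L$ are the trunks and the $V_p$ are the zones.
Thus $Y_M$ is then the boundary of its Milnor fiber, cf.\ \cite{NS,SV}.

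\begin{lemma}\label{lem:YM}
\begin{enumerate}
\item[(i)] $Y_M$ is irreducible. Its JSJ pieces are the $V_L$ and the $V_p$ with
$m_p\ge3$.
\item[(ii)] If $p=\{L,L'\}$, then $V_p$ is a thickened torus, in whose integral
homology $h_{L'}=h_L-n\mu_{L,p}$.
\item[(iii)] The only relation among the $h_L$ in $H_1(Y_M)$ is $\sum_Lh_L=0$.
Let $\Phi$ be their span. The fiber of $V_p$ is proportional to
$\sum_{L\in p}h_L$, and
\[
  n\mu_{L,p}=\sum_{L'\in p}(h_L-h_{L'}).
\]
The space $H_1(V_L)$ injects into $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The circle acts on $V_p$ with weights $(m-n,m-n,m)$. On the boundary, the fiber
is proportional to $mh_L-n\mu_{L,p}$, and so differs from $h_L$. This gives (i).

The kernel of $H_1(\partial V_p)\to H_1(V_p)$ is spanned by
$\sum_{L\in p}\mu_{L,p}$ and the differences of the classes $mh_L-n\mu_{L,p}$.
This gives (ii) and the formulas in (iii). In $V_L$, the only relation is
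$h_L=\sum_p\mu_{L,p}$. After substitution it becomes $\sum_{L'}h_{L'}=0$, for
every $L$. The remaining statements follow by Mayer--Vietoris.
\end{proof}

\begin{thm}\label{thm:main}
There is a constant $\epsilon>0$ with the following property. Let $M$ be an
$\epsilon$-dense line combinatorics, and let $g\in\C\{x,y,z\}$ be any reduced
germ whose Milnor fiber has boundary orientation preserving homeomorphic to
$Y_M$. Then
\[
  g=\prod_{L\in\LL}g_L,
\]
where the surfaces $\{g_L=0\}$ are smooth and their tangent planes realize $M$.
For each point $p$, the surfaces $\{g_L=0\}$, $L\in p$, meet along a common
smooth curve.
\end{thm}

In particular, blowing up the origin and then these curves resolves the family
$t^{-n}g(tx,ty,tz)$ simultaneously. In this sense $g$ is an equisingular
perturbation of its tangent cone.

\begin{cor}\label{cor:main}
Let $M_0$ be any line combinatorics with $n_0$ lines. Let $M$ be obtained by
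adding at least $n_0/\epsilon$ lines with only double points. Then $Y_M$ is the
boundary of the Milnor fiber of a reduced germ in $(\C^3,0)$ if and only if
$M_0$ is realizable.
\end{cor}
\begin{proof}
The combinatorics $M$ is $\epsilon$-dense. It is realizable if and only if $M_0$
is, since generic planes can be added to any realization.
\end{proof}

By \cite{Mn,Laf}, any finite system of polynomial equations with integer
coefficients can be encoded in a line combinatorics, which is realizable exactly
when the system has a complex solution. Any criterion recognizing Milnor fiber
boundaries from their plumbing graphs therefore decides the solvability of all
such systems.

\section{Examples}\label{s:ex}

\begin{example}
The Fano plane has seven lines, and the MacLane configuration has eight. In
both, each line has three triple points, and any other point is double. Only the
second is realizable. Let $M_1$ consist of $7k$ MacLane configurations and $M_2$
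of $8k$ Fano planes, where lines from different copies meet in double points.
Both have $n=56k$ lines, each with three triple points and $n-7$ double points.

Thus $Y_{M_1}$ and $Y_{M_2}$ are made of the same number of copies of the same
pieces, glued by the same maps. Their decorated plumbing graphs have the same
universal cover. The first is a Milnor fiber boundary, since $M_1$ is realized
by generic projective translates of a MacLane arrangement. For large $k$, the
second is not, by Theorem~\ref{thm:main}.
\end{example}

\begin{example}
The conclusion of the theorem fails for some arrangements. If $g$ depends only
on $x,y$ and has Milnor number $\mu$ as a plane curve, then $Y$ is the connected
sum of $\mu$ copies of $S^1\times S^2$. So the pencil $x^3+y^3$ has the same
boundary as the irreducible germ $x^2+y^5$.
\end{example}

\section{Proofs}\label{s:proofs}

Throughout, $\epsilon$ is sufficiently small, $M$ is $\epsilon$-dense, and we
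identify $Y$ with $Y_M$. Each line meets fewer than $\epsilon n$ other lines
outside its double points. The singularity of $g$ is not isolated, because the
Seifert fibers in the link of a normal surface singularity are torsion classes.

\begin{block}\label{bl:gaps}
By Lemma~\ref{lem:blocks}, we may assume that each $V_L$ is a union of blocks.
Each of these is the product of a planar surface with the fiber. We call it
\emph{thick} if the surface is not an annulus. The core of a thick block is a
node or a zone piece, with fiber $\pm h_L$.

Neighbouring thick blocks are separated by a \emph{gap}, which is a torus or a
thickened torus. We consider \emph{vertical} gaps, lying inside some $V_L$, and
\emph{double} gaps, corresponding to the double points.

A gap, or one of the solid tori in a thick block, is \emph{exceptional} if it
contains a nodeless trunk. All these solid tori are exceptional, by
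Lemma~\ref{lem:blocks}. Each exceptional object contains a class in $\Phi$ whose
multiplicity vector lies in some $C_i$, with distinct $i$ for distinct objects.
As $\dim\Phi=n-1$, there are at most $n$ of them, by \ref{bl:cones}.

A gap which is not exceptional is of one of four kinds:
\begin{enumerate}
\item[(a)] a torus between two nodes of the same trunk;
\item[(b)] an $A_1$-zone between two nodes;
\item[(c)] an \emph{attachment}, that is, a torus between a node and a zone
piece;
\item[(d)] an \emph{inner} gap, that is, a torus between two zone pieces.
\end{enumerate}

The $V_L$ have more boundary tori than the $V_p$, so $T$ permutes them. We speak
accordingly of \emph{fixed} and \emph{moved} lines.
\end{block}

\begin{lemma}\label{lem:fixed}
At most $4\epsilon n$ lines are moved, and $r-2>n/2$. The map $u$ is injective
on the invariant subspace $\Phi^T$. This subspace contains $h_L$ for each fixed
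line, and the homology of every vertical or double gap which $T$ preserves
together with its sides. If no line is moved, then $r\ge n$.
\end{lemma}
\begin{proof}
If $L$ is moved, then $V_L$ meets no trunk, and so is a connected union of zone
pieces. A double gap between moved lines is inner. By Lemma~\ref{lem:forest},
the orbits of moved lines form a forest, where two distinct orbits are adjacent
if they share a double point. By the same lemma, a double gap between two lines
of one orbit is reversed by a power of $T$, which interchanges the two lines. So
a line has at most one double point with its own orbit.

Colour the forest with two colours. A line then has at most one double point
with lines of its own colour. By density, each colour has at most
$\epsilon n+1\le2\epsilon n$ lines.

By Lemma~\ref{lem:YM}(iii), $T$ sends $h_L$ to $\pm h_{T(L)}$, with a sign
independent of $L$. A fixed line has at least three double points with fixed
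lines. It therefore contains a thick block preserved by $T$, and $T$ preserves
the oriented fiber of this block. So the sign is $+$, and $T$ has finite order
on $\Phi$. By Corollary~\ref{cor:detect}, $u$ is injective on $\Phi^T$. Hence
$r$ is at least the number of orbits of lines, which is at least
$(1-4\epsilon)n$.

On the homology of a gap as in the statement, $T$ fixes a fiber and preserves
the orientation. Being of finite order, it acts trivially.
\end{proof}

\begin{definition}
We call $L$ a \emph{trunk line} if $V_L$ has a thick block whose core is a node
$v\subset W_i$. Such a line is fixed. We have $h_v=\pm h_L$ and $u(h_v)\in C_i$.
By \ref{bl:cones}, the sign and the index $i=i(L)$ depend only on $L$. A trunk
line is \emph{small} if $\|u(h_v)\|<3n/2$, and \emph{large} otherwise.

A \emph{cluster} is a maximal connected union of thick blocks in some fixed
$V_L$, whose cores are zone pieces and which are joined by inner vertical gaps.
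\end{definition}

A cluster is either all of $V_L$, or borders on a part of a trunk. So it is
$T$-invariant. By Lemma~\ref{lem:forest}, the clusters and the inner double gaps
between them form a forest.

\begin{lemma}\label{lem:trunk}
All but $O(\sqrt\epsilon\,n)$ lines are trunk lines.
\end{lemma}
\begin{proof}
Let $\lambda$ be the number of fixed lines which are not trunk lines. Their
clusters are separated by exceptional gaps, so there are at most $\lambda+n$ of
them. A double gap between two such lines is inner or exceptional. Hence there
are at most $\lambda+2n\le3n$ such gaps. By density,
$\lambda(\lambda-\epsilon n)\le6n\le6\epsilon n^2$.
\end{proof}

\begin{prop}\label{prop:small}
More than $\sqrt\epsilon\,n$ lines are small.
\end{prop}
\begin{proof}
Assume the contrary. Let $\LL_0$ be the set of large lines, and $\E$ the set of
double gaps between them. By Lemma~\ref{lem:trunk},
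\begin{equation}\label{eq:E}
  |\E|=n^2/2-O(\sqrt\epsilon\,n^2).
\end{equation}
We bound the number of gaps of each kind in $\E$.

\smallskip\noindent(i) \emph{Gaps between nodes.}
There are none of kind (b). Indeed, the two fibers have intersection number
$\pm n$, so either alternative of Lemma~\ref{lem:A1} is impossible: the first by
Lemma~\ref{lem:fixed}, the second because the lines are large.

Consider a gap of kind (a), between $v\subset V_L$ and $v'\subset V_{L'}$.
Orient it as part of the boundary of $v$. The number $h_v\cdot h_{v'}$ has the
same sign for any two adjacent nodes of a resolution graph. This is also the
sign of $h_L\cdot\mu_{L,p}$, since $V_L$ is the exterior of an algebraic link.
But $h_L\cdot h_{L'}=-n\,h_L\cdot\mu_{L,p}$. So the trunk lines $L$ and $L'$ have
opposite signs. The gaps of kind (a) thus form a bipartite graph, and there are
at most $n^2/4$ of them.

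\smallskip\noindent(ii) \emph{Sides of a cluster.}
From now on, clusters lie in lines of $\LL_0$. The \emph{sides} of a cluster are
its boundary tori and its exceptional solid tori. A side is \emph{ordinary} if
it is a nonexceptional gap which is vertical or belongs to $\E$. Otherwise it is
\emph{special}. An ordinary side is either an inner gap in $\E$, or an
attachment to a node in a large line.

For a given cluster, let $d$, $a$ and $q$ be the numbers of ordinary inner gaps,
ordinary attachments and special sides. The total number $Q$ of special sides is
at most $n(\epsilon n+|\LL\setminus\LL_0|)+2n=O(\sqrt\epsilon\,n^2)$.

\smallskip\noindent(iii) \emph{Let $w\subset V_L$ be a zone piece on whose base
$T$ acts trivially. If $w$ has an ordinary attachment to a node $v\subset W_i$,
then $i$ is the index of the smallest entry of $y=u(h_w)$.}

With $\eta$ as in Lemma~\ref{lem:attach}, write $h_v=th_w+\beta\eta$. Here $t>0$,
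since $[\sigma]$ vanishes on $\eta$ and is positive on both fibers. Moreover,
$|\beta|=|h_v\cdot h_w|$ is $0$ or $n$. The $i$-th entry gives
\[
  ty_i\le-\|u(h_v)\|+n\le-n/2 .
\]
We have $y\in\pm C_{i(L)}$. If $y\in C_{i(L)}$, then $y$ has only one negative
entry, and we are done. Otherwise $y_{i(L)}>0$, and for each of the $r-2$
indices $j\ne i,i(L)$ we have $y_j<0$ and
\[
  \beta u_j(\eta)=u_j(h_v)-ty_j\ge1+|ty_j| .
\]
The left sides sum to at most $n$. So $|ty_j|\le n-(r-2)<n/2$, and $y_i<y_j$.

\smallskip\noindent(iv) \emph{Every cluster has $a\le5q+1$.}

Suppose that $T$ preserves a core in the cluster but is nontrivial on its base.
The base is planar and the action is periodic, so $T$ preserves at most two of
its boundary tori. Hence this core has at most two attachments, and it has a
moved boundary torus. Behind that torus lies a moved boundary torus of $V_L$,
which is a special side of the cluster. Distinct cores give distinct sides. So
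at most $2q$ attachments belong to such cores.

All cores in the cluster have the same oriented fiber. By (iii), the remaining
$a'\ge a-2q$ ordinary attachments all lead to one trunk. The cluster is the
product of a planar surface with a circle, and its homology injects into $\Phi$.
The homology of these $a'$ tori and the $d$ inner gaps spans a subspace of
$\Phi^T$ of dimension at least $a'+d$. Apply Lemma~\ref{lem:fixed}, and
Lemma~\ref{lem:rank} for the union of the cores. We get
\[
  a'+d\le\bigl(d+q+(a-a')\bigr)+1 .
\]
So $a'\le3q+1$, and the claim follows.

In particular, a cluster with $q=0$ has $a\le1$. It has at least three sides, so
$d\ge2$. Call it a \emph{link} if $q=0$ and $d=2$. A link is a single zone piece
over a pair of pants, with one attachment. This attachment is vertical, as $V_L$
has more than three boundary tori. Hence the fiber $h$ of a link in $V_L$
satisfies $u(h)\in C_{i(L)}$, and the link is attached to $W_{i(L)}$. We call
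$i(L)$ its \emph{index}.

\smallskip\noindent(v) \emph{If a link is adjacent to two other links, then two
of the three indices coincide.}

Let $h$ and $i$ be the fiber and index of the middle link, and $h',h''$ and
$i',i''$ those of its neighbours. Assume that $i,i',i''$ are distinct. The part
of $F'$ in the middle link bounds on the three tori. After normalization, this
gives a relation $\eta+\eta'+\eta''=0$, where each class is killed by $[\sigma]$
and has intersection number $1$ with $h$. Here $\pm\eta$ is the class of
Lemma~\ref{lem:attach}, which applies since $T$ preserves all three tori. As in
(iii),
\[
  h'=t'h\pm n\eta',\qquad h''=t''h\pm n\eta'',\qquad t',t''>0 .
\]
If the two signs agree, then
\[
  h'+h''-(t'+t'')h=\pm n\eta .
\]
Apply $u_{i'}+u_{i''}$. It is at most $-(r-2)$ on each of $h'$ and $h''$, and it
is positive on $h$. So the left side gives at most $-2(r-2)<-n$, whereas the
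right side gives at least $-n$.

If the signs differ, we may assume that $t'\ge t''$. Then
\[
  h'-h''-(t'-t'')h=\pm n\eta .
\]
Apply $u_{i'}$. The left side gives at most $-\|u(h')\|\le-3n/2$, and the right
side at least $-n$. Both cases are impossible.

\smallskip\noindent(vi) \emph{There is no chain of $28$ links.}

Let such a chain visit $s$ distinct lines, with set of indices $I$. Their fibers
are independent in $\Phi^T$, so Lemma~\ref{lem:rank} gives $s\le2+|I|$. Call one
of these lines \emph{shared} if another one has the same index. There are at
most four shared lines.

Three consecutive links lie in three distinct lines, and by (v) at least two of
these are shared. So among any four consecutive links, two adjacent ones lie in
shared lines. This gives seven distinct double points between shared lines. But
four lines have at most six.

\smallskip\noindent(vii) \emph{Conclusion.}
Consider the forest of clusters and ordinary inner gaps. At most $Q$ vertices
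have $q>0$, and these include all vertices of degree at most one. So at most $Q$
vertices have degree at least three. All other vertices are links. By (vi), the
forest has $O(Q)$ vertices and edges. By (iv), there are also $O(Q)$ ordinary
attachments. Adding the gaps of kind (a) and the exceptional ones, we find
\[
  |\E|\le n^2/4+n+O(\sqrt\epsilon\,n^2).
\]
This contradicts \eqref{eq:E} for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) \emph{The multiplicity of $g$.}
Reversing all $h_L$ and $\mu_{L,p}$ does not affect Lemma~\ref{lem:YM}. We may
therefore assume that more than $\sqrt\epsilon\,n/2$ small lines satisfy
$u(h_L)\in C_{i(L)}$. Call these lines \emph{good}.

By Lemma~\ref{lem:YM}(ii) and density, all vectors $u(h_L)$ are congruent modulo
$n$. Let $c_j\in\{1,\dots,n\}$ be the residue of the $j$-th entry. Then $n$
divides $\sum_jc_j$. If $L$ is good and $j\ne i(L)$, then
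\[
  1\le u_j(h_L)<3n/2-(r-2)<n,
\]
so $u_j(h_L)=c_j$. In particular, good lines have distinct indices, since $u$ is
injective on $\Phi^T$. Also $\mult g_j\le c_j$ for all $j$, by \ref{bl:cones}.

Among five good lines, the numbers $c_{i(L)}$ of the first four sum to less than
$3n/2$, by smallness of the fifth. So some good $L$ has $c_{i(L)}<n/2$, and
\[
  \sum_jc_j=\|u(h_L)\|+c_{i(L)}<2n .
\]
Hence $\sum_jc_j=n$ and $\mult g\le n$.

\smallskip\noindent(ii) \emph{The factors are smooth.}
A moved line has at least $(1-5\epsilon)n$ double points with fixed lines. The
corresponding gaps are moved, hence inner, and they lie in distinct orbits.
Lemma~\ref{lem:moved} would then give $\mult g>n$. So all lines are fixed, and
$r\ge n$ by Lemma~\ref{lem:fixed}. It follows that $r=n$, that every $c_j$ is
$1$, and that every $X_j$ is smooth. A trunk line $L$ is now good if and only if
$u(h_L)=\one-ne_{i(L)}$.

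\smallskip\noindent(iii) \emph{The piece of a good line.}
Let $L$ be good, with node $v\subset W_i$. Every $g_j$, $j\ne i$, has order one
along $v$. So $X_j$ is transverse to $X_i$, and $X_i\cap X_j$ is a smooth curve.
Furthermore, $v$ is the first exceptional curve in the resolution of the union
of these curves in $X_i$, since some $g_j$ has order at least two along any
later one.

The boundary tori of $v$ correspond to the tangent directions of these curves.
Let $P$ be the set of indices $j$ with a given direction. The corresponding
torus has an integral basis $h_L,\mu_P$, with
\[
  u(\mu_P)=\one_P-|P|e_i .
\]

No trunk $W_k$ is a solid torus. Otherwise all $X_j$ would contain one curve,
and $W_i$ would have no node. So every block is a single piece. We claim that
the next node or zone piece beyond each boundary torus of $v$ has a fiber
different from $\pm h_L$. There are three cases.

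If the direction contains two distinct curves, then the next piece is a node of
$W_i$. The orders of the $g_j$, $j\ne i$, along it are not all equal, which
proves the claim.

Suppose that it contains a single curve and $|P|\ge2$. Then the next piece is a
zone piece $w$. If $w$ had fiber $\pm h_L$, it would lie in $V_L$. Then $T$
would preserve all its boundary tori, and act trivially on its base.
Lemma~\ref{lem:attach} would give $|\mu_P\cdot h_w|\ge|P|\ge2$, whereas
$|\mu_P\cdot h_L|=1$.

Finally, suppose that $P=\{j\}$. Then an $A_1$-zone leads to $W_j$. If $W_j$
were a thickened torus, then all surfaces other than $X_i$ would contain the
second singular curve on $X_j$. For a good line with index $i'\ne i,j$, the
surface $X_{i'}$ would then contain only two singular curves, and $W_{i'}$ would
have no node. So the next piece is a node of $W_j$, and Lemma~\ref{lem:A1}
applies.

It follows that $v$ is the whole piece $V_L$. The sets $P$ correspond to the
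points on $L$. There are at least $(1-\epsilon)n$ of them, and they partition a
set of size $n-1$. So $|P|\le\epsilon n$.

\smallskip\noindent(iv) \emph{Every line is good.}
Let $L'$ be any line. Let $L$ be a good line, of index $i$, meeting it in a
double point $p$ with corresponding set $P$. We have
$\mu_{L,p}=\pm\mu_P+\kappa h_L$ for some $\kappa\in\Z$. Hence
\begin{equation}\label{eq:neighbour}
  u(h_{L'})=(1-n\kappa)(\one-ne_i)\mp n(\one_P-|P|e_i).
\end{equation}
All entries outside $P\cup\{i\}$ equal $1-n\kappa$. These are most of the
entries, so $\kappa$ does not depend on $L$.

Having made one choice $L_1$, with $i_1$ and $P_1$, choose $L$ with
$i\notin P_1\cup\{i_1\}$. This is possible, since there are more than
$\sqrt\epsilon\,n/2$ good lines. The $i$-th entry of \eqref{eq:neighbour} is
then also $1-n\kappa$, which gives $1-n\kappa=\pm|P|$. As $|P|\le\epsilon n$, we
get $\kappa=0$, $P=\{j\}$ for some $j$, and $u(h_{L'})=\one-ne_j$. By the last
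case of (iii), $V_{L'}$ contains a node of $W_j$. So $L'$ is good.

\smallskip\noindent(v) \emph{The combinatorics.}
The map $L\mapsto i(L)$ is now a bijection, by which we index the factors. By
(iii), their tangent planes are distinct. Let $p$ be a point on $L$, with
corresponding set $P$. By Lemma~\ref{lem:YM}(iii),
\[
  u(\mu_{L,p})=\one_{p\setminus\{L\}}-(m_p-1)e_L .
\]
This vector is a combination of $\one-ne_L$ and $\one_P-|P|e_L$. So
$p\setminus\{L\}$ is either $P$ or its complement in $\LL\setminus\{L\}$. Both
$P$ and $p\setminus\{L\}$ have at most $\epsilon n$ elements, so they are equal.
Thus three tangent planes share a line if and only if the three lines of $M$
share a point.

It remains to see that the curves $X_L\cap X_{L'}$, $L'\in P$, coincide.
Otherwise $m_p\ge3$, and $V_p$ contains a node of $W_L$. The multiplicity vector
of its fiber lies in $C_L$, and is proportional to $m_p\one-n\one_p$. The latter
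has at least three negative and at least two positive entries, a contradiction.
\end{proof}

\end{document}
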